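# Globally Convergent LQG Policy Search by Steepest Descent on a Quotient Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a policy gradient method for linear quadratic Gaussian (LQG) control that searches over full-order dynamic controllers and approaches the optimal cost from almost every stabilizing initial controller. All iterates are stabilizing. Convergence is linear when the optimal controller is minimal, and otherwise the iteration count is polynomial in the inverse accuracy. The method is steepest descent on the quotient of the controllers by changes of their internal coordinates, with an invariant metric and an invariant penalty that vanishes geometrically. During training the controller is driven by an artificial noise, whose gain is optimized with the other parameters. A scalar example shows that, without this noise, the regularization known to work for Kalman filtering fails for LQG on an open set of initial controllers.

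## 1 Introduction

We study the control of a linear system whose state is seen only through noisy outputs,
$$dx=(Ax+Bu)\,dt+dw,\qquad dy=Cx\,dt+dv. \tag{1.1}$$
Here $x\in\mathbb R^n$, $u\in\mathbb R^m$, $y\in\mathbb R^k$, and $w,v$ are independent Wiener processes with intensities $W,V$. The LQG problem is to minimize the stationary value of $\mathbb E[x^TQx+u^TRu]$. We assume throughout that $Q,R,W,V\succ0$, that $(A,B)$ is controllable, and that $(C,A)$ is observable.

When the model is known, two Riccati equations solve the problem [ZDG96]. Policy search instead takes gradient steps on the parameters of a controller
$$d\xi=A_c\xi\,dt+B_c\,dy,\qquad u=C_c\xi,\qquad \xi\in\mathbb R^n. \tag{1.2}$$
If the state is observed, gradient descent on a static feedback gain converges globally [FGKM18, MZSJ22]. To our knowledge it has remained open whether any gradient method over the controllers (1.2) has a comparable guarantee; see [HZL+23, TZL23] for discussions.

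Two lines of work come closest. The first describes the landscape. Stationary points that are minimal realizations are optimal, but suboptimal saddles exist [TZL23]. Stationary points satisfying a non-degeneracy condition are also optimal [ZPT23], and random perturbations escape certain high-order saddles [ZSFL22]. In [KM24], Riemannian gradient descent on the quotient of the minimal controllers is shown to converge linearly near a non-degenerate minimizer. These results give no global rate.

The second is the work of Umenberger et al. [USP+22] on output estimation, where $A$ is stable and there is no control input. They penalize filters whose state carries little information about $x$, rescale the filter state at each step, and prove global convergence. Feedback creates a new obstruction, since $\xi$ can be correlated with $x$ merely by driving it. Section 5 shows that their penalty then confines the search to a wrong connected component.

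Our starting point is the treatment of blind deconvolution by Huang and Hand [HH18]. They remove a scaling ambiguity by passing to a quotient, weight the metric by Gram matrices of the factors, and define their penalty on the quotient. As a result, any representative may be used at any step. For LQG the ambiguity is $\xi\mapsto T\xi$, and the Gram matrix is the covariance of $\xi$. We run the algorithm in the representative where this covariance is the identity. We analyze it in the representative where $\xi$ is the conditional mean of $x$ given $\xi$.

Our main result, Theorem 3.2, is a global convergence theorem for LQG policy search. Its new ingredient is an artificial noise in the controller. The classical convex formulation of output feedback [SGC97, MOS98] relaxes a Lyapunov equation to an inequality. The noise turns the slack in that inequality into a parameter of the policy. A penalty on the inverse of the noise is then convex in the same variables and keeps the closed loop stable.

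The use of such convex formulations to analyze policy gradients is due to earlier work, including [MZSJ22, USP+22, ZPT23]. Shrinking a penalty geometrically is the path-following idea of interior-point methods. Other learning guarantees for partially observed systems replace (1.2) by a different parameterization, such as input–output histories [ZFY23, FTA25] or disturbance responses [SSH20].

We write $\|\cdot\|$ for the operator norm, and $\|\cdot\|_F$ for the Euclidean norm of all entries of a matrix or a tuple of matrices. The Euclidean and Riemannian gradients are $\nabla$ and $\operatorname{grad}$. The subscript $\sharp$ marks the optimal controller.

Section 2 defines the objective, and Section 3 states the algorithm and the theorems. Section 4 develops the geometry, Section 5 gives the example, and Section 6 concludes. The convergence proof is in Appendices A and B.

## 2 Problem Statement

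A *policy* is a tuple $\theta=(A_c,B_c,C_c,D_c)$ with $D_c\in\mathbb R^{n\times n}$. It acts by
$$d\xi=A_c\xi\,dt+B_c\,dy+D_c\,d\zeta,\qquad u=C_c\xi,$$
where $\zeta$ is a standard Wiener process independent of $w,v$. Put
$$\mathcal A_\theta=\begin{pmatrix}A&BC_c\\B_cC&A_c\end{pmatrix},\qquad \mathcal W_\theta=\begin{pmatrix}W&0\\0&B_cVB_c^T+D_cD_c^T\end{pmatrix}.$$
The policy is *stabilizing* if $\mathcal A_\theta$ is Hurwitz. The stationary covariance of $(x,\xi)$ then solves
$$\mathcal A_\theta\Sigma+\Sigma\mathcal A_\theta^T+\mathcal W_\theta=0,\qquad \Sigma=\begin{pmatrix}X&\Gamma\\\Gamma^T&S\end{pmatrix}, \tag{2.1}$$
and the cost is $J(\theta)=\operatorname{tr}(QX)+\operatorname{tr}(RC_cSC_c^T)$. Setting $D_c=0$ preserves stability and can only decrease $\Sigma$ and $J$. Every upper bound on $J(\theta)$ therefore holds for the ordinary controller $(A_c,B_c,C_c)$.

Let $\mathcal M$ be the open set of stabilizing policies with $D_c$ and $\Gamma$ invertible. On $\mathcal M$ we have $\mathcal W_\theta\succ0$ and $\Sigma\succ0$. The group $\mathrm{GL}(n)$ acts on $\mathcal M$ by
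$$T\bullet\theta=(TA_cT^{-1},\,TB_c,\,C_cT^{-1},\,TD_c).$$
This action fixes $X$ and $J$, and sends $S$ to $TST^T$ and $\Gamma$ to $\Gamma T^T$.

Let $\mathcal O=\int_0^1e^{sA^T}C^TCe^{sA}ds\succ0$ and $\Xi=\Gamma^T\mathcal O\Gamma$. For $0<\mu\le1$, our objective is
$$f_\mu=J+\mu^2G,\qquad G(\theta)=\operatorname{tr}(\Xi^{-1}S)+\operatorname{tr}\big(\Xi^{-1}S(D_cD_c^T)^{-1}S\big). \tag{2.2}$$
Both terms of $G$ are invariant, so $f_\mu$ is a function on $\mathcal M/\mathrm{GL}(n)$. It compares with the objective of [USP+22] as follows.

- The first term of $G$ is their informativity penalty, weighted by $\mathcal O$. The weight makes it measurable without access to $x$. Indeed, if the input is switched off at time $0$ in stationarity, then $Ce^{sA}\Gamma$ is the correlation of the output signal at time $s$ with $\xi(0)$, and $\Xi$ is the integral of its Gram matrix.
- The second term keeps the artificial noise from vanishing too early.

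The objective does not depend on the coordinates of the plant. From now on we choose these so that $\mathcal O=I$.

We recall the classical solution [ZDG96]. The equations
$$A^TP+PA-PBR^{-1}B^TP+Q=0,\qquad AE_\sharp+E_\sharp A^T-E_\sharp C^TV^{-1}CE_\sharp+W=0 \tag{2.3}$$
have unique positive definite solutions. With $K_\sharp=-R^{-1}B^TP$ and $L_\sharp=E_\sharp C^TV^{-1}$, the matrices $A_1=A+BK_\sharp$ and $A_2=A-L_\sharp C$ are Hurwitz. An optimal policy and the optimal cost are
$$\theta_\sharp=(A+BK_\sharp-L_\sharp C,\,L_\sharp,\,K_\sharp,\,0),\qquad J_\sharp=\operatorname{tr}(PW)+\operatorname{tr}(K_\sharp^TRK_\sharp E_\sharp).$$
Define $Z_\sharp,\Lambda_\sharp\succeq0$ by
$$A_1Z_\sharp+Z_\sharp A_1^T+L_\sharp VL_\sharp^T=0,\qquad A_2^T\Lambda_\sharp+\Lambda_\sharp A_2+K_\sharp^TRK_\sharp=0. \tag{2.4}$$
The optimal controller is minimal, that is, controllable and observable, exactly when both matrices are invertible. We set $\mathfrak q=\max\{1,\|Z_\sharp^{-1}\|,\|\Lambda_\sharp^{-1}\|\}$ in that case, and $\mathfrak q=\infty$ otherwise.

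## 3 Optimization Algorithm and Theoretical Results

### 3.1 Initialization

The algorithm may start anywhere in $\mathcal M$. The next theorem, proved in Appendix B, shows that this excludes only a null set of stabilizing controllers.

**Theorem 3.1.** *Fix an invertible $D_c$. For Lebesgue-almost every stabilizing controller $(A_c,B_c,C_c)$, the policy $(A_c,B_c,C_c,D_c)$ belongs to $\mathcal M$.*

### 3.2 Convergence Analysis

> **Algorithm 1.** Steepest descent with a vanishing penalty.
>
> Input: $\theta_0\in\mathcal M$, a step size $\alpha$, and a rate $\kappa$. Set $\mu_0=1$. For $t=0,1,2,\dots$:
>
> 1. Replace $\theta_t$ by $S^{-1/2}\bullet\theta_t$, where $S$ is the covariance of $\xi$ under $\theta_t$.
> 2. Set $\theta_{t+1}=\theta_t-\alpha\,(\nabla f_{\mu_t}(\theta_t)+\delta_t)$.
> 3. Set $\mu_{t+1}=(1-\kappa)\mu_t$.

The term $\delta_t$ is a possible error in the gradient. Let $\mathfrak p\ge2$ be an upper bound on the following quantities: the dimensions $n,m,k$; the norms of $A,B,C$; the norms of $Q,R,W,V$ and of their inverses; and $J(\theta_0)$ and $G(\theta_0)$.

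**Theorem 3.2.** *There is an absolute constant $c$ with the following property. Let $\theta_0\in\mathcal M$ and $\varepsilon\in[0,1]$, and suppose that*
$$\ell=\big(\mathfrak p\,\min\{\mathfrak q,1/\varepsilon\}\big)^c$$
*is finite. Assume that*
$$0<\alpha\le\frac1{6\ell^3},\qquad 0<\kappa\le\frac{\alpha}{11\ell^3},\qquad \|\delta_t\|_F\le\frac{\sqrt{\mu_t}}{2\ell}.$$
*Then, for every $t$ with $\mu_t\ge\varepsilon$, the policy $\theta_t$ lies in $\mathcal M$ and*
$$J(\theta_t)-J_\sharp\le4c_0(1-\kappa)^t,$$
*where $c_0\le\mathfrak p^c$ is given by (A.1). Moreover, some representative of $\theta_t$ is within Euclidean distance $\ell(1-\kappa)^{t/2}$ of $\theta_\sharp$.*

The theorem has two consequences.

1. **Minimal optimal controller.** We may take $\varepsilon=0$. With a fixed step size, the costs converge linearly to $J_\sharp$, and the controllers converge linearly to the optimal one up to a change of coordinates.
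2. **Any optimal controller.** Given an accuracy $\tau\in(0,1)$, take $\varepsilon=\tau/(8\mathfrak p^c)$ and the largest allowed $\alpha$ and $\kappa$. The last $t$ with $\mu_t\ge\varepsilon$ has $\mu_t<2\varepsilon$. Hence $J(\theta_t)-J_\sharp\le\tau$ after a number of steps polynomial in $\mathfrak p$ and $1/\tau$.

**Remark 3.1.** Step 2 needs only values of $f_\mu$. Let $d=n(2n+m+k)$ be the number of parameters. Use forward differences with spacing $\sqrt\mu/(2\sqrt d\,\ell^2)$ and values accurate to $\mu/(16d\ell^3)$. By Condition A.2, each partial derivative then has error at most $\sqrt\mu/(2\sqrt d\,\ell)$, which is within the tolerance of the theorem.

## 4 Riemannian Optimization

### 4.1 Metric, Retraction and Gradient

Each orbit in $\mathcal M$ contains exactly one policy with $D_c=I$, and this policy depends smoothly on $\theta$. Thus $\mathcal M/\mathrm{GL}(n)$ is a smooth manifold. We use the quotient framework of [AMS08], as [HH18] does. For a tangent vector $\eta=(\eta_A,\eta_B,\eta_C,\eta_D)$ at $\theta$, define
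$$\|\eta\|_\theta^2=\operatorname{tr}(\eta_A^TS^{-1}\eta_AS)+\operatorname{tr}(\eta_B^TS^{-1}\eta_B)+\operatorname{tr}(\eta_CS\eta_C^T)+\operatorname{tr}(\eta_D^TS^{-1}\eta_D). \tag{4.1}$$

**Lemma 4.1.** *The metric (4.1) is invariant: $\|T\bullet\eta\|_{T\bullet\theta}=\|\eta\|_\theta$. The gradient is*
$$\operatorname{grad}f_\mu=\big(S\,\nabla_{A_c}f_\mu\,S^{-1},\ S\,\nabla_{B_c}f_\mu,\ \nabla_{C_c}f_\mu\,S^{-1},\ S\,\nabla_{D_c}f_\mu\big).$$
*It is orthogonal to the orbits and satisfies $\operatorname{grad}f_\mu(T\bullet\theta)=T\bullet\operatorname{grad}f_\mu(\theta)$.*

*Proof.* Invariance follows by substituting $TST^T$ for $S$. Pairing the displayed vector with $\eta$ in the metric (4.1) gives $\langle\nabla f_\mu,\eta\rangle$. The last two claims hold because $f_\mu$ and the metric are both invariant. ∎

Each $T$ acts linearly on policies, so the retraction $(\theta,\eta)\mapsto\theta+\eta$ descends to the quotient. When $S=I$, the metric (4.1) is Euclidean. Steps 1 and 2 of Algorithm 1 are therefore one Riemannian steepest descent step, and we may study this step in any representative.

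### 4.2 The Regression Representative

Suppose that $S$ and $\Gamma$ are invertible. The *regression representative* of $\theta$ is
$$\hat\theta=(\Gamma S^{-1})\bullet\theta=(\hat A,L,K,D).$$
Its covariance has the form
$$\Sigma=\begin{pmatrix}Z+E&Z\\Z&Z\end{pmatrix},\qquad Z=\Gamma S^{-1}\Gamma^T,\qquad E=X-Z. \tag{4.2}$$
Thus $x-\xi$ has covariance $E$ and is uncorrelated with $\xi$. We write $N=DD^T$.

**Lemma 4.2.** *Let $(\hat A,L,K,D)$ be any policy, and let $Z,E$ be symmetric with $Z$ invertible. Put $X=Z+E$. The matrix $\Sigma$ in (4.2) solves (2.1) if and only if*
$$AX+XA^T+BKZ+ZK^TB^T+W=0, \tag{4.3}$$
$$(A-LC)E+E(A-LC)^T+W+LVL^T+N=0, \tag{4.4}$$
$$\hat A=A+BK-LC-\big((LV-EC^T)L^T+N\big)Z^{-1}. \tag{4.5}$$

*Proof.* Put $e=x-\xi$ and $\Delta=A+BK-LC-\hat A$. Then
$$de=\big((A-LC)e+\Delta\xi\big)dt+dw-L\,dv-D\,d\zeta,$$
$$d\xi=\big(LCe+(\hat A+LC)\xi\big)dt+L\,dv+D\,d\zeta.$$
In the coordinates $(e,\xi)$, the matrix $\Sigma$ becomes $\operatorname{diag}(E,Z)$. The $(e,e)$ block of (2.1) is (4.4). The $(e,\xi)$ block is $\Delta Z+EC^TL^T-LVL^T-N=0$, which is (4.5).

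Since $x=e+\xi$, the four blocks sum to the $(x,x)$ block of (2.1), which is (4.3). So, given (4.4) and (4.5), the remaining $(\xi,\xi)$ block is equivalent to (4.3). ∎

### 4.3 Convexity on the Quotient

To $\theta\in\mathcal M$ we attach the invariant coordinates
$$p=(X,F,Y,H),\qquad F=KZ,\qquad Y=E^{-1},\qquad H=YL.$$
This is a form of the change of variables in [SGC97, MOS98]. Define
$$Z(p)=X-Y^{-1},\qquad M(p)=HC+C^TH^T-YA-A^TY-\omega(p),\qquad \omega(p)=YWY+HVH^T.$$
Let $\mathcal C$ be the set of $p$, with $X$ and $Y$ symmetric, such that $Y,\,Z(p),\,M(p)\succ0$ and
$$AX+XA^T+BF+F^TB^T+W=0. \tag{4.6}$$

**Lemma 4.3.**

*(i) Every $\theta\in\mathcal M$ has $p\in\mathcal C$ and $M=YNY$. Moreover,*
$$J=\operatorname{tr}(QX)+\operatorname{tr}(RFZ^{-1}F^T),\qquad G=\operatorname{tr}Z^{-1}+\operatorname{tr}N^{-1}=\operatorname{tr}Z^{-1}+\operatorname{tr}(YM^{-1}Y).$$

*(ii) Conversely, let $p\in\mathcal C$, $E=Y^{-1}$ and $DD^T=EME$. Then $K=FZ^{-1}$, $L=EH$ and (4.5) define a policy in $\mathcal M$. It is its own regression representative and has coordinates $p$.*

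*(iii) The set $\mathcal C$ is convex, and $J$ and $G$ are convex functions on it.*

*Proof.* (i) We have $E\succ0$ because $\Sigma\succ0$, and $Z\succ0$ because $\Gamma$ is invertible. Equation (4.3) is (4.6). Multiplying (4.4) by $Y$ on both sides gives $M=YNY\succ0$. The formulas for $J$ and $G$ follow from $S=\Gamma=Z$ and $\Xi=Z^2$ in the regression representative.

(ii) By Lemma 4.2, the positive definite matrix (4.2) solves (2.1). Since the noise intensity in (2.1) is positive definite, the closed loop is Hurwitz.

(iii) For $p_s=(1-s)p'+sp''$, operator convexity of the inverse and a direct expansion give
$$\begin{aligned}Z(p_s)&\succeq(1-s)Z(p')+sZ(p''),\\ M(p_s)&=(1-s)M(p')+sM(p'')+s(1-s)\,\omega(p''-p').\end{aligned} \tag{4.7}$$
Hence $\mathcal C$ is convex.

We also use the following consequence of the Schur complement. Suppose that $\begin{pmatrix}\Phi'&U'\\U'^T&Z'\end{pmatrix}$ and $\begin{pmatrix}\Phi''&U''\\U''^T&Z''\end{pmatrix}$ are positive semidefinite. If $\tilde Z\succ0$ and $\tilde Z\succeq(1-s)Z'+sZ''$, then
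$$U_s\tilde Z^{-1}U_s^T\preceq(1-s)\Phi'+s\Phi'',\qquad U_s=(1-s)U'+sU''. \tag{4.8}$$
Applying (4.8) to the pairs $(F,Z)$, $(I,Z)$ and $(Y,M)$ proves that $J$ and $G$ are convex. ∎

### 4.4 Growth Away from the Optimum

Put $X_\sharp=Z_\sharp+E_\sharp$, $F_\sharp=K_\sharp Z_\sharp$, $Y_\sharp=E_\sharp^{-1}$ and $H_\sharp=C^TV^{-1}$. By (2.3) and (2.4), the resulting point $p_\sharp$ satisfies (4.6), $Z(p_\sharp)=Z_\sharp$ and $M(p_\sharp)=0$. In particular it lies outside $\mathcal C$.

**Lemma 4.4.** *Whenever (4.3) holds with $X=Z+E$,*
$$\operatorname{tr}(QX)+\operatorname{tr}(RKZK^T)=J_\sharp+\operatorname{tr}\big(R(K-K_\sharp)Z(K-K_\sharp)^T\big)+\operatorname{tr}\big(K_\sharp^TRK_\sharp(E-E_\sharp)\big). \tag{4.9}$$
*Every $\theta\in\mathcal M$ satisfies*
$$J-J_\sharp\ge\operatorname{tr}\big(R(K-K_\sharp)Z(K-K_\sharp)^T\big)+\operatorname{tr}\Big(E_\sharp\Lambda_\sharp E_\sharp\big(M+\omega(p-p_\sharp)\big)\Big)\ge0. \tag{4.10}$$

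*Proof.* Multiply (4.3) by $P$ and take the trace. Since $A^TP+PA=K_\sharp^TRK_\sharp-Q$ and $PB=-K_\sharp^TR$, we obtain
$$\operatorname{tr}(QX)=\operatorname{tr}(PW)+\operatorname{tr}(K_\sharp^TRK_\sharp X)-2\operatorname{tr}(K_\sharp^TRKZ).$$
Completing the square gives (4.9).

Let $U=Y_\sharp-Y$ and $\Upsilon=M+\omega(p-p_\sharp)$. Expanding $M$ about $p_\sharp$ gives
$$\Upsilon=U(A+WY_\sharp)+(A+WY_\sharp)^TU.$$
By (2.3), $(A+WY_\sharp)E_\sharp=-E_\sharp A_2^T$. Hence $\tilde U=E_\sharp UE_\sharp$ solves
$$A_2\tilde U+\tilde UA_2^T+E_\sharp\Upsilon E_\sharp=0.$$
Pairing this equation with $\Lambda_\sharp$ yields $\operatorname{tr}(K_\sharp^TRK_\sharp\tilde U)=\operatorname{tr}(E_\sharp\Lambda_\sharp E_\sharp\Upsilon)$. Finally,
$$E-E_\sharp-\tilde U=(E-E_\sharp)Y(E-E_\sharp)\succeq0,$$
so (4.10) follows from (4.9). ∎

## 5 An Example

The following example shows why the controller needs the artificial noise.

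**Proposition 5.1.** *Let $n=m=k=1$, $A=-1$ and $B=C=Q=R=W=V=1$, so that $J_\sharp=6\sqrt2-8<0.486$. Consider noise-free controllers, with $D_c=0$. Those in the open set*
$$0<A_c<1,\qquad B_cC_c<-A_c$$
*are stabilizing and have $\Gamma\ne0$. Along every continuous path of stabilizing noise-free controllers that starts in this set and keeps $\Gamma\ne0$, the cost exceeds $1/2$.*

*Proof.* Here $P=E_\sharp=-K_\sharp=\sqrt2-1$, which gives the value of $J_\sharp$. On the stated set, $\mathcal A_\theta$ has negative trace and positive determinant. The $(\xi,\xi)$ entry of (2.1) is
$$2A_cS+2B_c\Gamma+B_c^2=0,$$
so $B_c\Gamma<0$ there.

A stabilizing noise-free controller with $B_c=0$ has $\xi=0$ in stationarity, and hence $\Gamma=0$. Thus $B_c\Gamma$ stays negative along the path, and so does $L=B_c\Gamma/S$.

Equation (4.4) reads $2(1+L)E=1+L^2$. Since $E\ge0$ and $L<0$, it forces $E>1/2$. By (4.9),
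$$J\ge P+P^2E>P+P^2/2=1/2.$$
∎

Consequently, no continuous descent path over noise-free stabilizing controllers can approach the optimum from this open set if its objective blows up as $\Gamma\to0$. With artificial noise, the convexity of $\mathcal C$ removes this obstruction.

## 6 Conclusion

Steepest descent on a quotient of noisy controllers solves the LQG problem from almost every stabilizing initial controller, at a linear rate when the optimal controller is minimal.

The theorem concerns the penalized objective (2.2) and makes no claim about plain gradient descent on $J$. Its bounds are polynomial in $G(\theta_0)$ and, for the linear rate, in $\mathfrak q$. Both can be large in high dimension. We allowed errors in the gradient but assumed that $S$ is known, and we did not bound the length of the trajectories needed to estimate these quantities. Discrete time and singular $Q$ or $W$ are also left for future work.

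## Appendix A. Two Conditions and the Proof of Theorem 3.2

As in [HH18], convergence is deduced from a regularity condition and a smoothness condition. Here both hold on a family of sublevel sets, the first of which contains the initial policy.

Let $p_0,E_0,Z_0,M_0,N_0$ be the quantities attached to $\theta_0$. Set
$$c_0=1+J(\theta_0)-J_\sharp+\max\{1,\|Y_\sharp E_0\|^2\}\,G(\theta_0), \tag{A.1}$$
$$\Omega_\mu=\{\theta\in\mathcal M:\ f_\mu(\theta)-J_\sharp\le4c_0\mu\}.$$
Appendix B proves that, for a suitable absolute constant $c$, we have $c_0\le\mathfrak p^c$, and that the next two conditions hold for all $\mu\in(0,1]$ and all $\ell\ge(\mathfrak p\min\{\mathfrak q,1/\mu\})^c$.

**Condition A.1 (Regularity).** If $\theta\in\Omega_\mu$ and $f_\mu(\theta)-J_\sharp\ge2c_0\mu$, then $\|\operatorname{grad}f_\mu(\theta)\|_\theta\ge\sqrt\mu/\ell$.

**Condition A.2 (Smoothness).** If $\theta\in\Omega_\mu$ and $\|\eta\|_\theta\le\sqrt\mu/\ell$, then $\theta+\eta\in\mathcal M$ and
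$$\big|f_\mu(\theta+\eta)-f_\mu(\theta)-\langle\nabla f_\mu(\theta),\eta\rangle\big|\le\frac\ell2\|\eta\|_\theta^2.$$

*Proof of Theorem 3.2.* We show by induction that $\theta_t\in\Omega_{\mu_t}$. For $t=0$ this follows from (A.1).

Suppose that $\theta_t\in\Omega_\mu$ with $\mu=\mu_t\ge\varepsilon$. Both conditions then hold with the $\ell$ of the theorem, and $1\le c_0\le\ell$. Step 1 does not change the orbit and makes the metric Euclidean. Write $g=\nabla f_\mu(\theta_t)$.

We first bound $g$. If $g\ne0$, apply Condition A.2 to $\eta=-(\sqrt\mu/\ell)\,g/\|g\|_F$. Since $f_\mu\ge J_\sharp$ on $\mathcal M$ by (4.10),
$$0\le4c_0\mu-\frac{\sqrt\mu}{\ell}\|g\|_F+\frac{\mu}{2\ell}.$$
Hence $\|g\|_F\le5\ell^2\sqrt\mu$, and the step has length at most $6\alpha\ell^2\sqrt\mu\le\sqrt\mu/\ell$.

Condition A.2 therefore applies to the step, and $\theta_{t+1}\in\mathcal M$. Using $\alpha\ell\le1$, we get
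$$\begin{aligned}f_\mu(\theta_{t+1})&\le f_\mu(\theta_t)-\alpha\langle g,g+\delta_t\rangle+\frac\alpha2\|g+\delta_t\|_F^2\\&=f_\mu(\theta_t)-\frac\alpha2\|g\|_F^2+\frac\alpha2\|\delta_t\|_F^2.\end{aligned}$$

If $f_\mu(\theta_t)-J_\sharp\ge2c_0\mu$, then Condition A.1 and the bound on $\kappa$ give
$$f_\mu(\theta_{t+1})-J_\sharp\le4c_0\mu-\frac{3\alpha\mu}{8\ell^2}\le4c_0(1-\kappa)\mu.$$
Otherwise,
$$f_\mu(\theta_{t+1})-J_\sharp\le2c_0\mu+\frac{\alpha\mu}{8\ell^2}\le3c_0\mu\le4c_0(1-\kappa)\mu.$$
Since $f_{\mu_{t+1}}\le f_\mu$, in both cases $\theta_{t+1}\in\Omega_{\mu_{t+1}}$.

The bound on the cost now follows from $J\le f_{\mu_t}$. The bound on the distance is Lemma B.3(iii). ∎

## Appendix B. Proofs of Conditions A.1 and A.2 and Theorem 3.1

Fix $\mu\in(0,1]$ and put $\mathfrak s=\mathfrak p\min\{\mathfrak q,1/\mu\}\ge2$. We write $a\lesssim b$ if $a\le\mathfrak s^{c'}b$ for an absolute constant $c'$. Operator and Frobenius norms are equivalent in this sense. The notation is used a fixed number of times, so one final exponent $c$ serves for all estimates.

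For a Hurwitz matrix $\mathcal A$, let $\chi(\mathcal A)=\int_0^\infty\|e^{t\mathcal A}\|^2dt$.

**Lemma B.1.** *Let $\mathcal A\in\mathbb R^{r\times r}$.*

*(i) If $\mathcal A$ is Hurwitz and $\mathcal A\Phi+\Phi\mathcal A^T+\Psi=0$, then $\|\Phi\|\le\chi(\mathcal A)\|\Psi\|$.*

*(ii) If $\Pi\succ0$ and $\mathcal A\Pi+\Pi\mathcal A^T\preceq-\lambda I$ with $\lambda>0$, then $\mathcal A$ is Hurwitz and $\chi(\mathcal A)=\chi(\mathcal A^T)\le\operatorname{tr}\Pi/\lambda$.*

*(iii) If $\mathcal A$ is Hurwitz and $\|\mathcal A'-\mathcal A\|\le1/(4\chi(\mathcal A))$, then $\mathcal A'$ is Hurwitz and $\chi(\mathcal A')\le2r\chi(\mathcal A)$.*

*Proof.* Part (i) follows from $\Phi=\int_0^\infty e^{t\mathcal A}\Psi e^{t\mathcal A^T}dt$. In (ii), Lyapunov's theorem gives stability and $\Pi\succeq\lambda\int_0^\infty e^{t\mathcal A}e^{t\mathcal A^T}dt$; now take traces. For (iii), apply (ii) to $\mathcal A'$ with $\Pi=\int_0^\infty e^{t\mathcal A}e^{t\mathcal A^T}dt$ and $\lambda=1/2$. ∎

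The next lemma provides a nearly optimal point inside $\mathcal C$.

**Lemma B.2.** *The point $\bar p=(1-\mu)p_\sharp+\mu p_0$ lies in $\mathcal C$, and $f_\mu(\bar p)-J_\sharp\le c_0\mu$.*

*Proof.* By (4.7), $Z(\bar p)\succeq\mu Z_0$ and $M(\bar p)\succeq\mu M_0$, so $\bar p\in\mathcal C$.

By (4.9), $J_\sharp=\operatorname{tr}(QX_\sharp)+\operatorname{tr}(RK_\sharp Z_\sharp K_\sharp^T)$. Apply (4.8) with $\Phi'=K_\sharp Z_\sharp K_\sharp^T$, which is allowed even when $Z_\sharp$ is singular. This gives $J(\bar p)\le(1-\mu)J_\sharp+\mu J(\theta_0)$.

Finally, $M_0^{-1}=E_0N_0^{-1}E_0$ and $\|\bar YE_0\|\le\max\{1,\|Y_\sharp E_0\|\}$. Hence
$$\mu\,G(\bar p)\le\operatorname{tr}Z_0^{-1}+\operatorname{tr}(\bar YM_0^{-1}\bar Y)\le\max\{1,\|Y_\sharp E_0\|^2\}\,G(\theta_0).$$
The claim follows from (A.1). ∎

**Lemma B.3.** *The numbers $c_0$, $\|p_0\|_F$, $\|M_0\|$, $\|p_\sharp\|_F$, $\|\theta_\sharp\|_F$ and $\chi(\mathcal A_{\theta_\sharp})$ are bounded by an absolute power of $\mathfrak p$. Every $\theta\in\Omega_\mu$ satisfies:*

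*(i) $\|p\|_F,\|M\|,\|E\|,\|Z\|,\|L\|\lesssim1$, and $\|Z^{-1}\|,\|N^{-1}\|\lesssim1/\mu$;*

*(ii) $\|p-p_\sharp\|_F\lesssim\sqrt\mu$, and $\|M\|,\|N\|\lesssim\mu$;*

*(iii) $\|Z^{-1}\|\lesssim1$, $\ \|\hat\theta-\theta_\sharp\|_F\lesssim\sqrt\mu$, and $\chi(\mathcal A_{\hat\theta})\lesssim1$.*

*Proof.* We begin with the first assertion and (i). In this part, "bounded" means bounded by an absolute power of $\mathfrak p$.

Taking the trace in the definition of $M$ gives
$$\operatorname{tr}M+\operatorname{tr}(YWY)+\operatorname{tr}(HVH^T)=2\operatorname{tr}(HC)-2\operatorname{tr}(YA).$$
Thus $Y$, $H$ and $M$ are bounded whenever $M\succeq0$.

If the cost is bounded, then so are $X$ and $KZ^{1/2}$. Since $0\preceq Z,E\preceq X$, the matrices $Z$, $E$, $F=KZ$ and $L=EH$ are bounded as well.

These observations apply to $p_0$ and $p_\sharp$, and they bound $c_0$. They then apply to every $\theta\in\Omega_\mu$, where $J\le J_\sharp+4c_0$. Since $J\ge J_\sharp$, we also have $\operatorname{tr}Z^{-1}+\operatorname{tr}N^{-1}\le4c_0/\mu$ on $\Omega_\mu$. This proves (i).

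Next, $\operatorname{tr}(PW)\le J_\sharp\le J(\theta_0)$, so $P$, $K_\sharp$ and $\theta_\sharp$ are bounded. The Riccati equations give
$$A_1^TP+PA_1\preceq-Q,\qquad A_2E_\sharp+E_\sharp A_2^T\preceq-W.$$
By Lemma B.1(ii), $\chi(A_1)$ and $\chi(A_2)$ are bounded.

In the coordinates $(e,\xi)$, the optimal closed loop is $\begin{pmatrix}A_2&0\\L_\sharp C&A_1\end{pmatrix}$. Let $\Pi_i$ solve $A_i\Pi_i+\Pi_iA_i^T=-I$. Lemma B.1(ii) applies to this closed loop with $\lambda=1/2$ and
$$\Pi=\operatorname{diag}(\Pi_2,\gamma\Pi_1),\qquad \gamma=1+2\|L_\sharp C\Pi_2\|^2.$$
The change of coordinates has an absolutely bounded condition number, so $\chi(\mathcal A_{\theta_\sharp})$ is bounded.

(ii) If $1/\mu\le\mathfrak q$, then $1\lesssim\mu$, and (ii) follows from (i). Otherwise $\mathfrak q\lesssim1$, so $\|(E_\sharp\Lambda_\sharp E_\sharp)^{-1}\|\lesssim1$. Since $J-J_\sharp\lesssim\mu$, inequality (4.10) gives
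$$\|M\|+\|Y-Y_\sharp\|^2+\|H-H_\sharp\|^2+\|(K-K_\sharp)Z\|^2\lesssim\mu.$$
It follows that $\|N\|=\|EME\|\lesssim\mu$ and $\|E-E_\sharp\|=\|E(Y_\sharp-Y)E_\sharp\|\lesssim\sqrt\mu$.

Put $\Psi=(K-K_\sharp)Z-K_\sharp(E-E_\sharp)$. Then $\|\Psi\|\lesssim\sqrt\mu$ and $F-F_\sharp=\Psi+K_\sharp(X-X_\sharp)$. Subtracting (4.6) at $p_\sharp$ from (4.6) at $p$ gives
$$A_1(X-X_\sharp)+(X-X_\sharp)A_1^T+B\Psi+\Psi^TB^T=0.$$
By Lemma B.1(i), $\|X-X_\sharp\|\lesssim\sqrt\mu$. The same bound follows for $F-F_\sharp$.

(iii) By (i) and (ii), the differences $E-E_\sharp$, $Z-Z_\sharp$ and $L-L_\sharp$ have norm $\lesssim\sqrt\mu$.

We first bound $Z^{-1}$. Suppose that $\mathfrak q<1/\mu$ and $\mu\le\mathfrak s^{-c_1}$, where $c_1$ is a sufficiently large absolute constant. Then $\|Z-Z_\sharp\|\le1/(2\mathfrak q)$, so $\|Z^{-1}\|\le2\mathfrak q\lesssim1$. In every other case $1/\mu\lesssim1$, and (i) gives $\|Z^{-1}\|\lesssim1$.

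Now use the identities
$$K-K_\sharp=\big(F-F_\sharp-K_\sharp(Z-Z_\sharp)\big)Z^{-1},\qquad LV-EC^T=(L-L_\sharp)V-(E-E_\sharp)C^T.$$
Together with (4.5) and $\|D\|=\|N\|^{1/2}$, they give $\|\hat\theta-\theta_\sharp\|_F\lesssim\sqrt\mu$.

It remains to bound $\chi(\mathcal A_{\hat\theta})$. If $\mu\le\mathfrak s^{-c_2}$ for a sufficiently large absolute $c_2$, apply Lemma B.1(iii) with $\mathcal A=\mathcal A_{\theta_\sharp}$. Otherwise $\|N^{-1}\|\lesssim1$, and Lemma B.1(ii) applies to (2.1) with $\Pi=\Sigma$. ∎

In the next two proofs we use invariance to take $\theta=\hat\theta$. Then $S=Z$ and $\|Z\|,\|Z^{-1}\|\lesssim1$, so
$$\|\eta\|_\theta\lesssim\|\eta\|_F\lesssim\|\eta\|_\theta. \tag{B.1}$$

*Proof of Condition A.1.* Consider the segment $p(s)=p+s(\bar p-p)$ in $\mathcal C$, and let a dot denote the derivative at $s=0$. By Lemma B.3,
$$\|\dot p\|_F\le\|p-p_\sharp\|_F+\mu\|p_0-p_\sharp\|_F\lesssim\sqrt\mu.$$
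Lift the segment to a smooth curve $\theta(s)$ in $\mathcal M$ by Lemma 4.3(ii), choosing
$$N(s)=E(s)M(p(s))E(s),\qquad D(s)=D\,\big(D^{-1}N(s)D^{-T}\big)^{1/2}.$$
Then $\theta(0)=\theta$ and $\dot D=\tfrac12\dot ND^{-T}$.

We estimate the velocity of this curve. The matrices
$$\dot E=-E\dot YE,\qquad \dot Z=\dot X-\dot E,\qquad \dot L=\dot EH+E\dot H,\qquad \dot K=(\dot F-K\dot Z)Z^{-1}$$
all have norm $\lesssim\sqrt\mu$.

The noise needs a sharper estimate, because $D^{-1}$ is large. By (4.7) and $M(p_\sharp)=0$, we have $\|M(\bar p)\|\lesssim\mu$. Since $M$ is quadratic,
$$\dot M=M(\bar p)-M(p)+\omega(\dot p),$$
so $\|\dot M\|\lesssim\mu$. Therefore
$$\|\dot N\|=\|\dot EME+E\dot ME+EM\dot E\|\lesssim\mu.$$
As $\|D^{-1}\|\lesssim\mu^{-1/2}$, we obtain $\|\dot D\|\lesssim\sqrt\mu$.

Differentiating (4.5) shows that the derivative of $\hat A$ also has norm $\lesssim\sqrt\mu$. By (B.1), $\|\dot\theta\|_\theta\lesssim\sqrt\mu$.

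Lemma B.2 and the convexity of $f_\mu$ on $\mathcal C$ now give
$$c_0\mu\le f_\mu(p)-f_\mu(\bar p)\le-\frac{d}{ds}f_\mu(\theta(s))\Big|_{s=0}\le\|\operatorname{grad}f_\mu(\theta)\|_\theta\,\|\dot\theta\|_\theta.$$
Since $c_0\ge1$, we conclude that $\sqrt\mu\lesssim\|\operatorname{grad}f_\mu(\theta)\|_\theta$. ∎

*Proof of Condition A.2.* Consider the policies $\theta+s\eta$ for $0\le s\le1$, and let primes denote derivatives in $s$. By (B.1), we may assume $\|\eta\|_F\le\mathfrak s^{-c_3}\sqrt\mu$ for an absolute constant $c_3$ as large as needed.

By Lemmas B.3(iii) and B.1(iii), the closed loop $\mathcal A(s)$ is Hurwitz with $\chi(\mathcal A(s))\lesssim1$ on the whole segment. The matrix $\mathcal A(s)$ is affine in $s$, and the noise intensity $\mathcal W(s)$ is quadratic. Differentiating (2.1) gives
$$\mathcal A\Sigma'+\Sigma'\mathcal A^T+\mathcal A'\Sigma+\Sigma\mathcal A'^T+\mathcal W'=0,$$
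$$\mathcal A\Sigma''+\Sigma''\mathcal A^T+2\mathcal A'\Sigma'+2\Sigma'\mathcal A'^T+\mathcal W''=0.$$
Applying Lemma B.1(i) to (2.1) and to these two equations yields
$$\|\Sigma^{(j)}(s)\|\lesssim\|\eta\|_F^j,\qquad j=0,1,2.$$

We have $\Gamma(0)=Z$, $\|Z^{-1}\|\lesssim1$ and $\|D^{-1}\|\lesssim\mu^{-1/2}$. For large $c_3$, the smallest singular values of $\Gamma(s)$ and $D(s)=D+s\eta_D$ therefore stay above half their initial values. In particular the segment lies in $\mathcal M$. For $j=0,1,2$,
$$\|(\Gamma^{-1})^{(j)}\|\lesssim\|\eta\|_F^j,\qquad \|(D^{-1})^{(j)}\|\lesssim\mu^{-(j+1)/2}\|\eta\|_F^j.$$

Since $\mathcal O=I$, along the segment
$$f_\mu=J+\mu^2\operatorname{tr}(\Gamma^{-T}S\Gamma^{-1})+\mu^2\|D^{-1}S\Gamma^{-1}\|_F^2.$$
By the product rule, the first two terms have second derivatives of size $\lesssim\|\eta\|_F^2$. The last term has a second derivative of size $\lesssim\mu^2\cdot\mu^{-2}\|\eta\|_F^2$. Taylor's formula and (B.1) complete the proof. ∎

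*Proof of Theorem 3.1.* By Cramer's rule applied to (2.1), $\det\Gamma$ is a single rational function of $(A_c,B_c,C_c)$ on the stabilizing set. It suffices to find one stabilizing controller at which it is nonzero.

We first construct a matrix $K$ for which $(A+BK,L_\sharp)$ is controllable, following [Hau77]. Since $C\ne0$ and $E_\sharp\succ0$, the matrix $L_\sharp$ has a nonzero column $x_1$. Choose $x_{j+1}=Ax_j+Bu_j$ linearly independent of $x_1,\dots,x_j$ for as long as possible. When this process stops, the span of the $x_j$ contains the range of $B$ and is invariant under $A$. By controllability it is $\mathbb R^n$. Any $K$ with $Kx_j=u_j$ for $j<n$ has the required property.

The property fails only on a proper algebraic set of matrices $K$, while the stabilizing gains form a nonempty open set. We may therefore choose $K$ so that $A+BK$ is also Hurwitz. Let $Z\succ0$ solve
$$(A+BK)Z+Z(A+BK)^T+L_\sharp VL_\sharp^T=0.$$
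The policy $(A+BK-L_\sharp C,L_\sharp,K,0)$ is stabilizing, since its closed loop is block triangular in the coordinates $(e,\xi)$. It satisfies (4.3)–(4.5) with $E=E_\sharp$. By Lemma 4.2, its cross-covariance is $\Gamma=Z$, which is invertible.

By continuity, $\Gamma$ stays invertible when the last component of this policy is replaced by $\sigma I$ for a small $\sigma>0$. Acting by $T=D_c/\sigma$ gives a policy in $\mathcal M$ with the prescribed noise gain $D_c$. ∎
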